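# First-Order and Ising-like Transitions of a Loop on the Square Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase diagram of the square-lattice O($0$) model with colliding loop segments has so far rested on numerical work and a few solvable points. We establish several of its main features by bounds that hold for all even system sizes. For strong attraction we prove a first-order transition from the vacuum to an Ising-ordered dense phase, and determine the first two terms of its location exactly. The magnetic gap stays open across this transition but closes on the part of the vacuum boundary where there is no attraction, so the boundary contains a multicritical point. We also prove that the gapped phase ends inside the dense phase. The gap is shown to disappear in the same way for every loop weight $0<n<2$.

*Keywords:* O($n$) model; Polymers; Phase diagram; Rigorous results.

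## 1 Introduction

The loop model of Blöte and Nienhuis [1] has the partition function

$$Z_{\rm loop}=\sum n^{N_l}x^{N_x}y^{N_y}z^{N_z}.$$

Its loops use each edge of the square lattice at most once and do not cross. A bend has weight $x$, a straight segment $y$, a collision of two bends $z$, an empty vertex $1$, and a closed loop $n$. The case $n=0$ describes a self-interacting polymer.

Guo, Blöte and Nienhuis [2] studied the plane $x=y$ at $n=0$, on cylinders of circumference up to 12. They found a vacuum, a gapless dense phase, and an Ising-ordered dense phase with a gap between the even and odd transfer matrices. In their diagram a critical line, a first-order line and an Ising-like line meet at a multicritical point. They expected similar behavior for $n\neq0$.

Later numerical work placed the multicritical point at $x\approx0.3408$, $z/x^2\approx4.69$ [3], and followed the Ising-like transition as a function of $n$ [4]. The field theory of the solvable multicritical point was reconsidered in [5].

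Much less has been proved. For $z=0$ the dense phase begins at the critical point of the self-avoiding walk [6], and the walk then fills space [7]. Glazman [8] established one critical point with $0<z<x^2$. We know of no published proof, at $n=0$, of the first-order line, the Ising order, or a transition within the dense phase. The difficulty is that the weight of a single loop is nonlocal, and that even the ordered phase has the power-law correlations of a spanning tree. The cluster expansions of Pirogov–Sinai theory therefore do not apply directly.

The present paper supplies such proofs. In particular, the first-order line in the plane $x=y$ is

$$z_c=e^{-2G/\pi}-\Big(\frac2{\pi^2}-\frac4{\pi^3}\Big)e^{6G/\pi}x^4+o(x^4)\approx0.5582-0.4235\,x^4 ,$$

where $G$ is Catalan's constant.

We borrow the notion of a stable phase from Zahradník [9] and the idea of filling holes from [7]. The cluster expansion is replaced by an argument based on Shearer's entropy inequality [10]. To show that the gapped phase ends, we use on a cylinder the parafermionic observable [11, 12], which has served to exclude exponential decay on the honeycomb lattice [13]. At $n=0$ this last step works on a line with $y/x\approx1.39$, not in the plane $x=y$.

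Section 2 develops the combinatorial tools. Section 3 states and proves the results, and lists what remains open.

## 2 Combinatorial procedures

Throughout, $x,y>0$, $z\ge0$, and the circumference $L\ge4$ is even. The constant $C$ may change from line to line, and is absolute unless stated otherwise. We put

$$\varepsilon=\max(x,y)/\max(1,z).$$

### 2.1 Partition sums

A *configuration* on a finite vertex set $V$ gives each vertex one of nine states: empty, four bends, two straight segments, or two collisions. Neighbors must agree on whether their common edge is occupied or vacant. The edges with one end in $V$ are called *dangling* and form the set $\partial V$. Their ends in $V$ are the *border* vertices.

A configuration consists of closed loops and of *strands* that end on dangling edges. We write $w$ for the product of its vertex weights.

On a cylinder of $M$ rows, let $\Xi^{(0)}_M$ and $\Xi^{(1)}_M$ be the sums of $w\,n^{N_l}$ over configurations with an even and an odd number of occupied dangling edges at each end. At $n=0$ only loop-free configurations contribute. Define

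$$\Lambda^{(i)}_L=\limsup_{M\to\infty}\big(\Xi^{(i)}_M\big)^{1/M},\qquad \Delta_L=\ln\big(\Lambda^{(0)}_L/\Lambda^{(1)}_L\big).$$

We check below that the gap $\Delta_L$ is the inverse magnetic correlation length of [2].

For $n=0$, let $\Xi(R)$ be the total weight of the loop-free configurations on a rectangle $R$. It is submultiplicative, so the free energy $f=\lim|R|^{-1}\ln\Xi(R)$ exists and $\Xi(R)\ge e^{f|R|}$. The function $f$ is nondecreasing and Lipschitz in the logarithms of the weights. Giving all vertices the same state shows that

$$f\ge\max(0,\ln y,\ln z).\tag{1}$$

The *vacuum* is the set where $f=0$, and the *dense phase* is the set where $f>0$.

### 2.2 Switching collisions

**Lemma 1.** *Keep the occupied edges fixed, and choose the collision states in a vertex set $T$ so as to minimize the number of closed loops. Then a closed loop that visits a vertex of $T$ contains every occupied edge at that vertex.*

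*Proof.* Otherwise it collides there with another curve. Switching that collision merges the two curves and removes a closed loop. ∎

We can now *close* an end of the cylinder. First add a *ring*, a row in which all horizontal edges are occupied and the occupied vertical edges continue. Then add a row that joins the ends in neighboring pairs, leaving one if their number is odd. Finally apply Lemma 1 to the ring. A closed loop that meets the ring now contains all of it, together with all strands that ended there.

This identifies the $\Lambda_L^{(i)}$ with the leading eigenvalues of the transfer matrices of [1, 2]. Up to a factor depending on $L$ and $n$, the sum $\Xi^{(i)}_M$ bounds the entries of the $M$th power of the matrix. Conversely, after its lower end is closed, a configuration contributes to an entry of the $(M+2)$th power, provided that $n>0$ or that a strand runs from end to end. At $n=0$ any other configuration consists, apart from two rows, of an empty stretch and at most two stretches crossed by strands. These configurations therefore give no larger growth rate.

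### 2.3 Vacant clusters

In the rest of this section $n=0$. We use three ensembles:

- **(i)** the loop-free configurations on a rectangle;
- **(ii)** the loop-free odd configurations on a cylinder;
- **(iii)** the configurations on a rectangle $R$ whose border vertices are all collisions, and which form a single loop when the dangling edges are joined outside in consecutive pairs.

In (iii) we fix either of the two possible pairings, and write $Z^+(R)$ for the total weight and $\mathbb P$ for the probability. Let $b$ be the number of dangling edges in (i) and (ii), and put $b=0$ in (iii).

Every vertex has an even number of vacant edges. We call the connected components of the graph of vacant edges *clusters*. For a union $K$ of clusters, let:

- $U$ be the set of its empty vertices;
- $D$ be the set of its once-visited vertices, and $m=|D|$;
- $I$ be the set of border vertices of $U$.

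We call $D\cup I$ the *skeleton* of $K$. An edge of $\partial U$ either ends in $D$ or is a dangling edge of the whole system, so

$$|I|\le|\partial U|\le2m+b.\tag{2}$$

**Lemma 2.** *In (iii), a cluster has diameter at most $3m$, and at most $C^m$ clusters with given $m$ contain or surround a given point. In (i) and (ii), the union of all clusters that meet the border has at most $C^{m+b}$ possible values for given $m$.*

*Proof.* Consider a component of $U$. In (ii) a strand runs from end to end, so the component contains no winding cycle and can be lifted to the plane.

Every visited vertex is joined to the exterior by occupied edges. Hence the component has a connected complement, and its edge boundary is dual to a simple cycle. Consecutive boundary edges lie on a common face, so their endpoints form a connected set.

Any path in a cluster can be diverted along these sets. Thus the skeleton of a cluster is connected once we add the exterior endpoints of $\partial U$. If there are no such endpoints, the skeleton itself is connected. Otherwise each of its components contains a border vertex of the system.

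By (2) the skeleton has at most $3m+b$ vertices. The states on it determine $\partial U$, hence $U$ and $K$. In (iii) it also contains the extreme vertices of the cluster in each direction. Both claims now follow because at most $C^s$ connected sets of size $s$ contain a given vertex. In (i) and (ii) we apply this bound to the union of the skeleton and the border, which has at most two components. ∎

### 2.4 Filling a cluster

Let $\eta$ be a configuration on a finite set $U$ with border $I$. Let $S(\eta)$ consist of $I$ and the vertices joined to $I$ by vacant edges of $\eta$. Put

$$Y(U)=\sum_{\eta\ \text{loop-free}}w(\eta)\,72^{-|S(\eta)|}.$$

This sum factorizes over the components of $U$.

In (iii), let $K$ be a single cluster and $Z'=Z^+(R)$. In (i) and (ii), let $K$ be the union of all clusters that meet the border, and let $Z'$ be the total weight of the loop-free configurations whose border vertices are all collisions.

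**Lemma 3.** *If $z\ge1/4$ and $\varepsilon\le1$, the configurations in which a given $K$ occurs have total weight at most $2(4\varepsilon)^mZ'/Y(U)$.*

*Proof.* Take such a configuration $\omega$ and a loop-free $\eta$ on $U$. Write $S=S(\eta)$ and $T=D\cup S$. Define $\omega'$ to equal $\omega$ outside $K$, to equal $\eta$ on $U\setminus S$, and to consist of collisions on $T$. All edges leaving $T$ are occupied as seen from their other ends, so this is a configuration. Choose the collision states on $T$ by Lemma 1.

Let $\Gamma$ be a closed loop of $\omega'$. It must meet $T$, since $\eta$ is loop-free and $\omega$ has no closed loop avoiding $K$. By Lemma 1 it covers a whole component of $T$, with all its edges. That component meets $D\cup I$. A vertex of $I$ is adjacent to $D$ or, in (i) and (ii), has a dangling edge of the system, which $\Gamma$ cannot contain. Hence $\Gamma$ visits a vertex of $D$.

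Follow the curve of $\omega$ through this vertex. Outside $K$ the loop $\Gamma$ follows it too, and at each vertex of $D$ that it reaches, $\Gamma$ contains all four edges. So $\Gamma$ contains every edge of that curve. In (i) and (ii) this is impossible, and $\omega'$ is loop-free. In (iii) every closed loop of $\omega'$ contains the old loop, so there is just one. In all cases $\omega'$ is counted in $Z'$.

The vertex weights on $D$ were at most $4\varepsilon z$, and every vertex weight is at most $4z$. Hence

$$w(\omega)\,w(\eta)\le(4\varepsilon)^m\,4^{|S|}\,w(\omega').$$

Given $K$, the configuration $\omega'$ determines $\omega$. It also determines $\eta$ once we list the states met when $S$ is explored from $I$ in a fixed order. There are at most $9^s$ lists with $|S|=s$. Multiplying by $72^{-|S|}$ and summing gives the claim, because $\sum_s(36/72)^s=2$. ∎

We call the weights *stable* if

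$$Y(U)\ge72^{-2|\partial U|}\quad\text{for every finite }U\subset\mathbb Z^2.\tag{3}$$

This condition is closed, and it is preserved when $z$ increases. It holds for $z\ge1$, as one sees by giving all vertices the same collision state.

## 3 Transfer matrix analysis

Put $\kappa=e^{2G/\pi}$ and $p=2/\pi^2-4/\pi^3$.

**Theorem 1 (first-order transition and Ising order).** *There is $\varepsilon_0>0$ such that the following holds for $n=0$ and $\varepsilon\le\varepsilon_0$.*

1. *For $\max(x,y)\le\varepsilon_0$ there is a continuous function $z_c(x,y)\in(1/4,1]$ such that $f=0$ exactly when $z\le z_c$. It satisfies*
$$z_c=\kappa^{-1}-p\kappa^3x^4+o(\varepsilon^4).$$
2. *If $z\ge z_c$ or $z\ge1$, then*
$$f=\ln(\kappa z)+p\,(x/z)^4+o(\varepsilon^4).\tag{4}$$
*The collision density $z\,\partial f/\partial z$, taken from the right, is at least $1-C\varepsilon^4$. It therefore jumps at $z_c$.*
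3. *For the same $z$, consider ensemble (iii). Give the face $(i,j)$ the spin $(-1)^{i+j}$ if it is inside the loop, and the opposite spin otherwise. Every face of $R$ has mean spin at least $1-C\varepsilon^4$ for one outside pairing, and at most $-1+C\varepsilon^4$ for the other.*
4. *On both sides of the transition and at $z_c$ itself, for all $L$,*
$$\Delta_L\ge\ln\frac1{C\varepsilon}>0,\qquad\big|\ln\Lambda^{(0)}_L-Lf\big|\le C.$$

For $0\le n<2$ write $n=-2\cos2\theta$ with $\pi/4\le\theta<\pi/2$, and put $\alpha=3(\pi-\theta)/4$. Branch 2 of [1] has the positive weights

$$(x_2,y_2,z_2)=\frac{\big(\sin\theta,\ \sin\alpha,\ \sin(\alpha+\theta)\big)}{\sin\alpha+2\sin\theta\cos\alpha}.\tag{5}$$

**Theorem 2 (end of the gapped phase).** *Let $0\le n<2$. There is a constant $C_n$ with the following properties.*

1. *If $z\ge C_n\max(1,x,y)$, then $\Delta_L\ge1$ for all $L$.*
2. *At the point (5), $\Delta_L\le0$ for all $L$ if $n\le1$, and $|\Delta_L|\le C_n/\sqrt{\ln L}$ if $n>0$.*

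*Thus, as $z$ decreases along $x=x_2$, $y=y_2$, the phase with $\liminf_L\Delta_L>0$ ends at a finite $z_I\ge z_2$.*

At $n=0$ the point (5) is approximately $(1.003,\,1.391,\,0.788)$. By (1), $f\ge\ln y_2>0$ along the whole line. The transition at $z_I$ therefore lies strictly inside the dense phase.

Finally let $n=0$, $y=x$ and $z=\tau x^2$. Let $x_c(\tau)$ be the largest $x$ with $f=0$.

**Theorem 3 (multicritical point).** *For $0\le\tau\le1$, the gap $\Delta_L$ at $x_c(\tau)$ tends to zero as $L\to\infty$. For $\tau\ge\varepsilon_0^{-2}$, the point $x_c(\tau)$ lies on the first-order line and the gap stays open. The critical line, on which the gap closes, thus ends at some $\tau_m\in[1,\varepsilon_0^{-2}]$.*

### 3.1 The ordered phase

Assume for now that $n=0$, that $z\ge1/4$, that $\varepsilon$ is small, and that the weights are stable. By Lemma 3, (2) and (3),

$$\mathbb P(K\text{ is a cluster})\le(C\varepsilon)^m.\tag{6}$$

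In (iii), every side of the bounding box of a cluster contains two adjacent vertices of $D$. Hence $m\ge4$, with equality only for the boundary of a single face. Let $|K_v|$ be the number of vertices in the cluster of $v$, taken as zero at a collision. Lemma 2 and (6) give

$$\mathbb E|K_v|\le C\varepsilon^4\le1.\tag{7}$$

**Ising order.** Neighboring spins differ exactly when the edge between them is vacant. The faces along the border therefore share one spin. Its sign depends on the outside pairing, because the space between two consecutive dangling edges is inside the loop exactly when they are paired. A face with the opposite spin is surrounded by a cluster. By Lemma 2 and (6), this has probability at most $C\varepsilon^4$.

**Boundary conditions.** We claim that

$$e^{f|R|}\le\Xi(R)\le C^{|\partial R|}Z^+(R),\qquad Z^+(R)\le2^{|\partial R|}e^{f|R|}.\tag{8}$$

Summing Lemma 3 over $K$ in (i), with the help of Lemma 2, gives $\Xi(R)\le C^{|\partial R|}Z'$. Add the outside pairing to a configuration counted in $Z'$, and apply Lemma 1 to the border. The result is a single loop, and it has at most $2^{|\partial R|}$ preimages. This proves the upper bound on $\Xi(R)$.

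For the last bound, tile a large rectangle with copies of $R$, each carrying a configuration of type (iii) without its outside arcs. The union of their borders is connected, meets every closed loop, and has dangling edges. Lemma 1, applied to this union, removes all closed loops, with at most $2^{|\partial R|}$ preimages per tile. This proves (8).

**Free energy.** Fix the occupied edges in (iii). Form a graph whose vertices are the regions on one side of the loop, and whose edges are the collisions at which these regions meet. The collision states that give a single loop correspond to the spanning trees of this graph, as in [14]. Where all edges are occupied, the graph is a square lattice with one vertex for every two faces.

We use two known facts [15, 16]:

- The logarithm of the number of spanning trees of a large piece of the square lattice is asymptotically $4G/\pi$ per vertex.
- If a finite connected graph agrees with the square lattice within distance $r$ of a vertex, the probability that this vertex is a leaf of the uniform spanning tree tends to $4p$ as $r\to\infty$. The convergence is uniform in the graph, since the free and wired limits coincide.

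Suppose that the boundary of a face $F$ is a cluster. Add the small loop around $F$ and switch one of its four corners. This is a bijection from such configurations, with a marked corner, to those in which all corners of $F$ are collisions and $F$ is a leaf. Hence

$$\mathbb P(\text{the boundary of }F\text{ is a cluster})=\tfrac14(x/z)^4\,\mathbb P(\text{four collisions, }F\text{ a leaf}).$$

By (7), a vacant edge lies within distance $r$ of $F$ with probability at most $Cr^2\varepsilon^4$. Take $r=1/\varepsilon$. For $F$ farther than $r$ from the border, the last probability in the display is then $4p+o(1)$ as $\varepsilon\to0$. Clusters with $m\ge5$ contribute $O(\varepsilon^5)$. For large $R$, the mean fraction of vertices that are not collisions is therefore

$$d_R(z)=4p\,(x/z)^4+o(\varepsilon^4).$$

Stability persists for larger $z$, and $z\,\partial_z\ln Z^+=|R|(1-d_R)$. Let $t_R$ be the number of single loops that use every edge. Integration gives

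$$\frac{\ln Z^+(R)}{|R|}=\ln z+\frac{\ln t_R}{|R|}+\int_z^\infty d_R(z')\,\frac{dz'}{z'}.$$

The middle term tends to $\ln\kappa$, and (7) dominates the integrand. With (8) we obtain (4) and the bound on the collision density.

### 3.2 The first-order line

It remains to show that stability persists all the way down to the vacuum.

**Lemma 4.** *Under the assumptions of Section 3.1, every finite $U$ satisfies*

$$Y(U)\ge e^{f|U|}\,72^{-2|\partial U|}.$$

*Proof.* Let $\omega$ have law $\mathbb P$, and let $H$ denote Shannon entropy, so that $\ln Z^+=H(\omega)+\mathbb E\ln w(\omega)$. For $t\in\mathbb Z^2$ let $\omega_t$ be the restriction of $\omega$ to $(U+t)\cap R$. Each vertex of $R$ lies in exactly $|U|$ of these sets. In this situation Shearer's inequality [10] states that $|U|\,H(\omega)\le\sum_tH(\omega_t)$. Therefore

$$|U|\ln Z^+(R)\le\sum_t\big[H(\omega_t)+\mathbb E\ln w(\omega_t)\big].$$

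If $U+t\subset R$, then $\omega_t$ is loop-free. The inequality $H(X)+\mathbb E\ln g(X)\le\ln\sum g$ then bounds the summand by

$$\ln Y(U)+\mathbb E|S(\omega_t)|\,\ln72.$$

By (7),

$$\mathbb E|S(\omega_t)|\le\sum_{v\in I+t}\big(1+\mathbb E|K_v|\big)\le2|\partial U|.$$

For fixed $U$ the remaining translates contribute $O(|\partial R|)$. Divide by $|R|$, let $R$ grow, and use (8). ∎

Now let $\max(x,y)\le\varepsilon_0$, and define $z_c$ as the least $z\ge1/4$ at which the weights are stable. Then $z_c\le1$. Moreover $z_c>1/4$, since stability at $z=1/4$ would give $f<0$ by (4).

For $z'<z$ we have $Y_{z'}(U)\ge(z'/z)^{|U|}Y_z(U)$. By Lemma 4, stability at $z_c$ therefore implies stability for all $z\ge z_ce^{-f(z_c)}$. The minimality of $z_c$ forces $f(z_c)=0$.

By monotonicity $f=0$ below $z_c$. Above $z_c$ Section 3.1 applies, and $f>0$. Setting (4) equal to zero gives the expansion of $z_c$. The sets $\{z\le z_c\}$ and $\{z\ge z_c\}$ are both closed, so $z_c$ is continuous. This proves parts 1–3 of Theorem 1.

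### 3.3 The magnetic gap

Since $L$ is even, an odd configuration has a cluster with an odd number of vacant dangling edges at the bottom. By parity this cluster meets every row. Every row also contains a visited vertex, so the cluster has a once-visited vertex in each row.

In ensemble (ii) we thus have $m\ge M$. The configurations counted in $Z'$ are even. For stable weights with $z\ge1/4$, Lemmas 2 and 3 give

$$\Xi^{(1)}_M\le C^L\sum_{m\ge M}(C\varepsilon)^m\;\Xi^{(0)}_M,$$

and hence $\Lambda^{(1)}_L\le C\varepsilon\,\Lambda^{(0)}_L$.

Cutting the cylinder open into a rectangle $R$ gives $\Xi^{(0)}_M\le\Xi(R)$. Wrapping a configuration of type (iii) around the cylinder, and applying Lemma 1 to its border, gives $\Xi^{(0)}_M\ge2^{-|\partial R|}Z^+(R)$. By (8), $|\ln\Lambda^{(0)}_L-Lf|\le C$.

In particular $\Lambda^{(0)}_L\le C$ and $\Lambda^{(1)}_L\le C\varepsilon$ at $z_c$. Both bounds persist for smaller $z$, while $\Lambda^{(0)}_L\ge1$ always. This completes Theorem 1, and gives part 1 of Theorem 2 for $n=0$.

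For $n>0$, turn all $s\ge M$ vertices of the cluster found above into collisions. The result is even, and the number of closed loops changes by at most $2s$. There are at most $LC^s$ choices of the cluster. For large $z$, therefore,

$$\Xi^{(1)}_M\le L\sum_{s\ge M}\Big(\frac{C\max(1,x,y)\max(n^2,n^{-2})}{z}\Big)^s\,\Xi^{(0)}_M .$$

This proves the rest of part 1.

### 3.4 The end of the gapped phase

Take the weights (5), and put $q=e^{i\alpha}$ and $\lambda=e^{-i\theta}$. Direct substitution gives

$$y+x(q+q^{-1})=1,\qquad z-xq^{\pm1}=y\lambda^{\pm1},\qquad\lambda^3=-q^4.\tag{9}$$

Give the loops that wind around the cylinder the weight

$$\tilde n=2\cos\theta=\sqrt{2-n},$$

and keep the weight $n$ for contractible loops. Let $\tilde\Xi_M$ be the resulting even partition sum and $\tilde\Lambda_L$ its growth rate.

**Lemma 5.** *At the point (5), $\Lambda^{(1)}_L=\tilde\Lambda_L$.*

The local relation used below is that of [12], with winding loops included. Coincidences between differently twisted sectors are familiar in integrable models [17].

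*Proof.* Fix a dangling edge $a$ at the bottom. Consider configurations made of closed loops and one walk that starts at $a$ and stops at the midpoint of an edge. Give the walk an extra factor $q$ for each left turn and $q^{-1}$ for each right turn. The walk *leaves* the last vertex it passed, and *points to* the vertex ahead of it. We claim that, at each vertex $v$, the total weight pointing to $v$ equals the total weight leaving $v$.

Fix the picture outside the unit square around $v$, and name the directions so that the curve from $a$ first arrives from the south. If no other curve reaches the square, the claim is the first equation in (9).

Otherwise an outside arc joins two of the other three sides. By reflection, which conjugates all phases, we may assume that one of them is the west side. Follow the arc from the west side and close it inside the square. Let $u$ be the turning factor of this loop and $\nu$ its loop weight.

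If the loop is contractible, it runs clockwise, because the south side is connected to $a$ and lies outside it. Then $u=q^{-4}$. If it winds, then $u=1$. In both cases (9) gives

$$\nu=\lambda u+(\lambda u)^{-1}.$$

There are three completions pointing to $v$ and two leaving it. If the arc ends on the north side, the leaving weight minus the pointing weight is proportional to

$$\big(\nu zq^{-1}+zq^3u\big)-\big(\nu x+xq^2u+yq^{-1}u^{-1}\big)=\frac{yu}{q\lambda}\,(\lambda^3+q^4)=0.$$

If it ends on the east side, the difference is proportional to

$$z(u+u^{-1})-\big(\nu y+xqu+xq^{-1}u^{-1}\big)=y\big(\lambda u+(\lambda u)^{-1}-\nu\big)=0.$$

This proves the claim.

Now sum over $v$. Walks that stop on interior edges cancel. The walk of length zero contributes the sum $\tilde Z_M$ over configurations of closed loops alone. Walks that stop at the top have turning factor $1$, and those that return to the bottom have factor $q^{\pm2}$. Let $B_M$ and $A_M$ be the respective total weights without these factors. Taking real parts, and noting that $\cos2\alpha<0$, we find

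$$B_M=\tilde Z_M+|\cos2\alpha|\,A_M .$$

Hence $\tilde Z_M\le B_M\le\tilde\Xi_M$.

It remains to compare growth rates. Below, $c>0$ does not depend on $M$. An odd configuration has no winding loops, and closing both its ends as in Section 2.2 gives a single strand from bottom to top and no new loop. After a rotation the strand starts at $a$. Thus $c\,\Xi^{(1)}_M\le B_{M+4}\le\Xi^{(1)}_{M+4}$.

For an even configuration, close each end that has occupied edges. This creates at most two loops, each containing a ring. Doubling a ring changes the parity with which its loop crosses a line along the cylinder. We may therefore make each new loop wind, so that it has weight $\tilde n>0$. After padding with empty rows, we get $\tilde Z_{M+6}\ge c\,\tilde\Xi_M$. The lemma follows. ∎

For $n\le1$ we have $\tilde n\ge n$. Then $\Lambda^{(1)}_L=\tilde\Lambda_L\ge\Lambda^{(0)}_L$, which says that $\Delta_L\le0$.

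Now let $0<n<2$, and let constants depend on $n$. In the even sector give the winding loops a weight $\nu$ between $n$ and $\tilde n$, and let $k$ be their number. The derivative of the logarithm of the partition sum with respect to $\nu$ is $\mathbb Ek/\nu$. By Lemma 5 it suffices to show that $\mathbb Ek\le CM/\sqrt{\ln L}$ for large $M$. We use the counting argument of Burton and Keane [18].

Color the regions between the curves alternately black and white. Cut a vertical band of width about $L/4$ into squares, and cut these into $r\times r$ blocks. For each square $Q$, let $Q'$ be the concentric square of twice the side. We ignore the squares near the ends of the cylinder, whose contribution is bounded as $M\to\infty$.

Call a block of $Q$ *crowded* if at least three winding loops meet it. At least six disjoint curves then run from the block to the boundary of $Q'$. Between them lie at least three black regions that reach this boundary and are separate in $Q'$ outside the block.

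Make all faces inside the block black, and choose its collision states so as to connect black faces. The block now *branches*: its black part is connected, and joins at least three such regions. This change costs a factor at most $C^{r^2}$ in weight and in multiplicity.

At most $CL$ blocks of $Q$ can branch at once. Indeed, contract the black part of each to a point, and take a minimal forest that realizes the black connections between the boundary points of $Q'$. Each branching block has degree at least three in this forest, and all leaves lie on the boundary.

The band therefore contains on average at most $C^{r^2}M$ crowded blocks. Every winding loop meets every column of blocks, and at most $2r$ of them meet one block. Averaging over the columns gives

$$\limsup_{M\to\infty}\frac{\mathbb Ek}M\le\frac2r+\frac{C^{r^2}}L .$$

Taking for $r$ a small multiple of $\sqrt{\ln L}$ completes the proof of Theorem 2.

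### 3.5 The critical line

For $\tau\le1$ we follow the classical treatment of self-avoiding walks [19]. Constants may now depend on $x$. A walk with $N$ vertex passages has weight $x^N\tau^{N_z}$. Ignoring the interaction between different walks, or between parts of one walk, can only increase the weight.

The total weights $c_N$ of the walks from a fixed directed edge are therefore submultiplicative. So there is an $x_*$ such that $\chi=\sum_{N\ge0}c_N$ is finite for $x<x_*$ and infinite at $x_*$.

For $x<x_*$ we have $\Xi(R)\le\chi^{|\partial R|}$. Lifting each strand to the plane also gives $\Xi^{(i)}_M\le\chi^{2L}$. By continuity, $f=0$, $\Lambda^{(0)}_L=1$ and $\Lambda^{(1)}_L\le1$ for all $x\le x_*$.

Let $\beta_M$ be the total weight of the walks from a fixed edge that cross a horizontal band of $M$ rows in the plane. The Hammersley–Welsh decomposition [19, Section 3.1] cuts a walk into two sequences of such crossings with strictly decreasing heights. Cutting does not lower the weight, and making the ends of a piece vertical costs a bounded factor. Hence

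$$\chi\le C\prod_M(1+C\beta_M)^2,$$

and $\sum_M\beta_M=\infty$ at $x_*$.

For every $\delta>0$ there is thus a finite family of crossings, of some height $M$, whose total weight at $x_*$ exceeds $e^{-\delta M}$. For large $L$ they can be concatenated freely on the cylinder, so $\Lambda^{(1)}_L\ge e^{-\delta}$. Therefore $\Delta_L\to0$ at $x_*$.

For $x>x_*$ choose $\delta<\ln(x/x_*)$. The family then has total weight greater than one. Its $j$-fold concatenations have exponentially large weight and only $O(j)$ horizontal displacements. Select the best displacement, and follow these walks by members of the mirror-image family. For large $j$ we obtain a family of weight greater than one, contained in a fixed rectangle, with zero displacement. Tiling the plane with this rectangle shows that $f>0$. Thus $x_*=x_c(\tau)$.

Finally let $\tau\ge\varepsilon_0^{-2}$. By (1) we have $z\le1$ at $x_c(\tau)$, so $x_c(\tau)\le\varepsilon_0$ and Theorem 1 applies. This proves Theorem 3.

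### 3.6 Discussion

For small $x=y$, the first-order line, the Ising order and the nonvanishing gap reported in [2] are now established, and they extend to all small $x,y>0$. The boundary of the vacuum provably changes character in the plane $x=y$. The gapped phase at large $z$ provably ends, for every $0\le n<2$.

Several parts of the numerical picture remain unproved. At $n=0$ we have shown that the gapped phase ends on the line through branch 2, but not in the plane $x=y$. We have not shown that the gapless dense phase fills an open region, so $z_I=z_2$ is not excluded. The critical line is characterized here by the closing of the gap, and continuity of the density across it remains open. So do the uniqueness of the multicritical point and the values of the critical exponents.
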